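\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{center}
{\Large\bf Confining forces in four dimensions\\[1mm] and the failure of the Y-law in the bag model}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf Abstract}\\
The broken dilatation and conformal currents have been proposed as a source of confinement on the basis of numerical trajectories in a 1+1 dimensional bag. We prove confinement and determine the forces in 3+1 dimensions, for the classical bag model with color flux and a bag of arbitrary shape. For every color singlet the ground state energy is $\sigma W$ up to a bounded error, where $\sigma$ is the string tension and the length $W$ is the value of a convex problem. In a large baryon the force on each quark points into the quark triangle. It is fixed by the integral and the dipole moment of the trace of the energy-momentum tensor. The Y-law, usually attributed to this model, holds if and only if one angle of the triangle is at least $2\sqrt2\,\pi/3\approx169.7^\circ$. For all other triangles a flat sheet of flux has a lower energy than the strings. For an equilateral triangle of circumradius $R$ we obtain $2.70R<W<2.90R$, where the Y-law gives $3R$.

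\section{Broken Currents and Momentum Balance}

A symmetric energy-momentum tensor in four-dimensional Minkowski space, with energy density $\epsilon=T^{00}$ and trace $\Theta=T^\mu_{\ \mu}$, defines the currents
\begin{equation}
D^\mu=x_\nu T^{\mu\nu},\qquad K^{\mu\alpha}=(2x^\alpha x_\nu-\delta^\alpha_\nu x^2)T^{\mu\nu}.
\end{equation}
If $T^{\mu\nu}$ is conserved, their divergences are $\Theta$ and $2x^\alpha\Theta$. In Ref.~\cite{RM} Rollmann and Miller proposed that this symmetry breaking confines the partons. They identified $K^{\mu\alpha}$ and $x_\mu D^\mu$ with forces by their dimension, chose the confining sign, and followed a colorless parton numerically in a fixed bag in 1+1 dimensions. The four-dimensional case was left as an expectation.

Here the forces are derived from the momentum balance. Let the quarks be held at rest, and let $f$ be the force density acting on them, so that $\partial_iT^{ij}=-f^j$. Let $\xi$ be the sum of a translation, a rotation and the vector field $\lambda x+2(b\cdot x)x-|x|^2b$ on $\R^3$. Then
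\begin{equation}\label{killing}
\partial_i\xi_j+\partial_j\xi_i=2\omega\,\delta_{ij},\qquad\omega=\lambda+2b\cdot x .
\end{equation}
The terms with $\lambda$ and $b$ in $\xi_jT^{ij}$ are, up to signs, the spatial components of $D^\mu$ and $K^{\mu\alpha}$ at time zero. Integrating the divergence of $\xi_jT^{ij}$ gives
\begin{equation}\label{sumrule}
\int\xi\cdot f\,d^3x=\int\omega\,(\epsilon-\Theta)\,d^3x .
\end{equation}
For $\xi=x$ and a meson this is the relation between potential and trace anomaly known from the sum rules of Michael and Rothe \cite{Michael,Rothe}.

For a baryon the conformal currents give more. Use a complex coordinate $z$ in the plane of the three quarks. Every quadratic polynomial $\xi(z)$ is the restriction of a field of the above kind, with $\omega=\operatorname{Re}\xi'(z)$. The polynomial
\begin{equation}\label{P}
P_a(z)=\frac{(z-z_b)(z-z_c)}{(z_a-z_b)(z_a-z_c)}
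\end{equation}
is one at quark $a$ and zero at the other two quarks $b,c$. For point-like forces, Eq.~\eqref{sumrule} with $\xi=P_a$ and $\xi=iP_a$ therefore isolates the force on a single quark.

This formal argument does not fix the sign or the size of the force. In the nucleon, an analysis of lattice and experimental form factors finds an attractive anomaly force of about 1\,GeV/fm \cite{JY}, and there is evidence for a nearly constant total force \cite{JMY}. In the bag model we can prove the force formula, the sign and the asymptotic law.

\section{Color Flux and Bag Model}

The bag \cite{Chodos} is a bounded open set $\Omega\subset\R^3$ of any shape. It contains $N$ quarks and antiquarks at the positions $X=(x_1,\dots,x_N)$. The three colors are unit vectors in $\R^2$ at mutual angles $2\pi/3$, and the anticolors are their negatives. Particle $a$ has the color $w_a$, with $\sum_aw_a=0$. It has a fixed bounded profile $\rho_a\ge0$ of integral one, supported within a distance $r_0$ of $x_a$.

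The color electric field $E$ is a $2\times3$ matrix field which vanishes outside $\Omega$. It obeys the Gauss law
\begin{equation}\label{gauss}
\dv E=q\sum_aw_a\rho_a
\end{equation}
in the sense of distributions on all of $\R^3$, so that no flux crosses the surface. For any matrix, $|\cdot|^2$ denotes the sum of the squared entries. The static potential is
\begin{equation}\label{V}
V(X)=\inf_{\Omega,E}\int_\Omega\Big(\tfrac12|E|^2+B\Big)d^3x .
\end{equation}
The Maxwell tensor is traceless. Thus $\Theta=4B$ in the bag and $\Theta=0$ outside. The field in a long flux tube and the tension of the tube are \cite{JT}
\begin{equation}
E_0=\sqrt{2B},\qquad\sigma=qE_0 .
\end{equation}
With $q^2=16\pi\alpha_s/3$ the products $q^2w_a\cdot w_b$ reproduce the color factors of a singlet meson or baryon. Then Eq.~\eqref{V} is the adiabatic bag model of Refs.~\cite{HHKR,AH}, at lowest order in the gluon coupling. For more than three particles it is the Abelian projection with two gluon fields.

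For a baryon with sides $r_{ab}$ two lengths are commonly compared,
\begin{equation}
\Delta=\tfrac12(r_{12}+r_{23}+r_{31}),\qquad Y=\min_p\sum_a|x_a-p| .
\end{equation}
The bag calculations in Refs.~\cite{HHKR,AH} rest on trial shapes. Tubes with a common junction give the Y-law $V\simeq\sigma Y$, which is the standard form of the confining potential \cite{Richard}. In Ref.~\cite{Martens} a related dielectric model was solved numerically at finite distances, and neither $\Delta$ nor $Y$ alone described the result.

The length that actually governs the bag is a third one. Call a Lipschitz map $\phi:\R^3\to\R^2$ \emph{admissible} if $|\nabla\phi|\le1$ almost everywhere, and define the \emph{flux length}
\begin{equation}\label{W}
W(X)=\max_{\phi\ \rm admissible}\ \sum_aw_a\cdot\phi(x_a).
\end{equation}
In Sections 3 and 4 we show that \emph{for every color singlet and all positions}
\begin{equation}\label{main}
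\sigma W-\sigma Nr_0\ \le\ V\ \le\ \sigma W+C ,
\end{equation}
\emph{where $C$ depends only on $N$, $q$, $B$ and the profiles.} The forces follow in Section 5. In Section 6 we show that \emph{for three quarks not on a line}
\begin{equation}\label{angle}
\Delta<W\le Y,\qquad W=Y\iff\alpha_{\max}\ge\alpha_*=\frac{2\sqrt2}{3}\,\pi ,
\end{equation}
\emph{where $\alpha_{\max}$ is the largest angle of the triangle.} Since $W$ and $Y$ are homogeneous of degree one, for $\alpha_{\max}<\alpha_*$ the Y-law is wrong by an amount proportional to the size of the baryon.

\section{Flux Length and Confinement}

Admissible maps are 1-Lipschitz. They remain admissible under smoothing by convolution, under locally uniform limits, and under composition with 1-Lipschitz maps of $\R^3$. The maximum in Eq.~\eqref{W} is attained, by the Arzel\`a--Ascoli theorem, and $W$ is 1-Lipschitz in each $x_a$.

Let $\Phi$ be a smooth map of $\R^3$ with Lipschitz constant $\Lambda$ on the balls of radius $r_0$ around the quarks. For a smooth admissible $\phi$ we test Eq.~\eqref{gauss} with $\phi\circ\Phi$ and obtain
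\[
q\sum_aw_a\cdot\int\rho_a\,\phi\circ\Phi=-\int(E\,D\Phi^T):(\nabla\phi\circ\Phi)\le\int|E\,D\Phi^T| .
\]
The supremum over $\phi$ gives
\begin{equation}\label{transport}
\int|E\,D\Phi^T|\,d^3x\ \ge\ q\big[W(\Phi(x_1),\dots,\Phi(x_N))-N\Lambda r_0\big].
\end{equation}
We take $\Phi$ to be the identity and complete the square,
\begin{equation}\label{square}
\int_\Omega\Big(\tfrac12|E|^2+B\Big)=E_0\int|E|+\tfrac12\int_\Omega(|E|-E_0)^2\ \ge\ \sigma(W-Nr_0).
\end{equation}
This is the lower bound in Eq.~\eqref{main}. It is a two-color version of Adler's flux estimate in the leading-logarithm model \cite{Adler}; see Ref.~\cite{MWP} for three quarks in that model.

Only the Gauss law and the supports of the $\rho_a$ were used. Magnetic and quark energies are nonnegative. Hence \emph{every relativistic motion of the bag with total energy $M$ satisfies, at all times,}
\begin{equation}\label{conf}
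W(X(t))\le M/\sigma+Nr_0 .
\end{equation}
Suppose a group $S$ of the particles has total color $Q\neq0$ and distance $d$ from the others. The colors generate a triangular lattice, so $|Q|\ge1$. The admissible map $(d-\operatorname{dist}(x,S))_+\,Q/|Q|$ gives $W\ge d$. Thus no colored group can ever move farther than $M/\sigma+Nr_0$ from the rest. For a baryon, Eq.~\eqref{angle} and continuity bound the whole perimeter by $2M/\sigma+6r_0$.

For the upper bound we need an optimal flux. Let $\mathcal D$ be a closed ball containing the quarks. On the gradients of $C^1$ maps, with the maximum norm on $\mathcal D$, the linear functional $\nabla\phi\mapsto-\sum_aw_a\cdot\phi(x_a)$ has norm at most $W$. Indeed, if $|\nabla\phi|\le1$ on $\mathcal D$, then $\phi$ composed with the projection onto $\mathcal D$ is admissible. The Hahn--Banach and Riesz theorems give a matrix-valued measure $e$ on $\mathcal D$ with
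\begin{equation}\label{e}
\dv e=\sum_aw_a\delta_{x_a},\qquad|e|(\R^3)=W .
\end{equation}
The total mass cannot be smaller than $W$, because Eq.~\eqref{transport} holds for $e$ with $q=1$ and $r_0=0$. For three quarks the same argument on a disc gives an $e$ which lies in their plane and is tangent to it.

The measure $e$ is nowhere more concentrated than a string: \emph{for every ball of radius $r$,}
\begin{equation}\label{density}
|e|\big(\{|x-y|\le r\}\big)\le3Nr .
\end{equation}
To see this we use the variation familiar from minimal surfaces \cite{Allard}. Put $\Phi(x)=x-t\,\upsilon(x)$ with $\upsilon=(x-y)/\sqrt{r^2+|x-y|^2}$. We have $|\upsilon|\le1$, and $D\upsilon$ is symmetric with eigenvalues at least $k(x)=r^2(r^2+|x-y|^2)^{-3/2}$. For small $t>0$, Eq.~\eqref{transport} gives
\[
W-Nt\le W-t\int k\,d|e|+O(t^2).
\]
Hence $\int k\,d|e|\le N$. Since $k\ge2^{-3/2}/r$ on the ball, Eq.~\eqref{density} follows.

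\section{Ground State Energy}

Now we construct a bag of energy at most $\sigma W+C$. The flux is spread until it is weaker than $E_0$ and then compressed into thin layers. Such layers are a standard tool of optimal design \cite{KS}.

Fix $\ell\ge r_0$ with $3Nq/\ell^2\le E_0/2$. Let $m\le\ell^{-3}$ be a smooth probability density supported in the ball of radius $\ell$. By Eqs.~\eqref{e} and \eqref{density} the smooth field $E_1=q\,e*m$ satisfies
\[
|E_1|\le E_0/2,\qquad\int|E_1|\le qW,\qquad\dv E_1=q\sum_aw_a\,m(x-x_a).
\]

Take a periodic tetrahedral mesh of size $\eta<\ell$. In each tetrahedron replace each row of $E_1$ by the field of the form $A+\beta x$, with scalar $\beta$, that has the same fluxes through the four faces \cite{Nedelec}. The resulting field $E_2$ has continuous normal components, and its divergence is the cell average of $\dv E_1$. It converges uniformly to $E_1$ as $\eta\to0$. We choose $\eta$ so small that $|E_2|<E_0$ and $\int|E_2|\le q(W+\ell)$.

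Let $\bar m_a$ be the cell average of $m(x-x_a)$. In the ball of radius $2\ell$ around $x_a$, solve the Neumann problem with source $\rho_a-\bar m_a$, and extend the gradient $G_a$ of the solution by zero. Its $L^2$ norm is bounded independently of $X$ and $\eta$, and $E_2+q\sum_aw_a\otimes G_a$ obeys Eq.~\eqref{gauss}. We include in the bag all tetrahedra which meet these balls. Their energy is bounded by a constant.

In each remaining tetrahedron $E_2$ has no divergence and is therefore constant. If it is zero, we leave the tetrahedron empty. Otherwise, \emph{as there are two color components and three space dimensions}, there is a unit vector $n$ orthogonal to both rows $E_2^c$. Put $\theta=|E_2|/E_0<1$. Let $\chi$ be the 1-periodic indicator function of $[0,\theta]$, and let $g$ be periodic with $g'=\chi/\theta-1$. For a small period $p$ define
\[
A^c=p\,g(n\cdot x/p)\;E_2^c\times n,\qquad\text{so that}\qquad E_2^c+\operatorname{curl}A^c=\frac{\chi(n\cdot x/p)}{\theta}\,E_2^c .
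\]
Let $\zeta$ be a cutoff which vanishes near the faces, equals one at distances greater than $p$ from them, and has $|\nabla\zeta|\le2/p$. The field $E_2^c+\operatorname{curl}(\zeta A^c)$ has no divergence, is unchanged near the faces, and is bounded uniformly in $p$. It vanishes outside the layers $\chi=1$ and a boundary zone of volume $O(p)$. We include both in the bag. As $p\to0$ the energy per volume of the tetrahedron tends to
\begin{equation}
\frac{|E_2|^2}{2\theta}+B\theta=E_0|E_2| .
\end{equation}
We sum over the finitely many tetrahedra and enlarge the bag slightly to an open set. The energy is at most $\sigma W+C$, which completes the proof of Eq.~\eqref{main}. The bag lies within a bounded distance of $\mathcal D$.

For a baryon a single sheet suffices to leading order. Write $x=(y,x_\perp)$ with $y$ in the plane of the quarks, and take $e$ planar. Now let $m$ be a fixed smooth planar probability density rescaled to an arbitrary radius $\ell$. Put $m_a=m(y-x_a)$ and $e_\ell=e*m$, and define
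\begin{equation}\label{sheet}
h=\frac q{E_0}\Big(|e|*m+\ell\sum_am_a\Big),\qquad
E=\frac qh\Big(e_\ell,\ x_\perp\frac{e_\ell\cdot\nabla h}{h}\Big)\quad\text{for }|x_\perp|<\frac h2 .
\end{equation}
This field is tangent to the surface of the sheet. We have $q|e_\ell|\le E_0h$, and Eq.~\eqref{density} gives $h\le C/\ell$ and $|\nabla h|\le C/\ell^2$ with $C$ independent of $\ell$. The energy is at most
\[
2B\int h\Big(1+\frac{|\nabla h|^2}{24}\Big)d^2y\ \le\ (1+C\ell^{-4})\,\sigma(W+3\ell).
\]
The sources $qw_am_a/h$ are bounded and stay near the quarks. They are corrected as above, at a cost depending on $\ell$ but not on $X$. With $\ell$ large and fixed, one sheet thus comes arbitrarily close to $\sigma W$ in relative terms for large baryons.

\section{Forces on the Quarks}

Consider a baryon at the positions $LX$, with $X$ a fixed triangle and $L$ large. The Lipschitz function $W$ is differentiable at almost every $X$. At such an $X$ we put
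\begin{equation}
F_a=-\sigma\nabla_aW(X),\qquad|F_a|\le\sigma .
\end{equation}
By Eq.~\eqref{main}, $F_a$ is the limit of the force $-\nabla_aV$ averaged over a displacement $s$, for $s\to\infty$ and $s/L\to0$.

First we determine its direction. Let $n_b,n_c$ be the unit vectors from quark $a$ to the other two, and let $\alpha_a$ be the angle between them. \emph{For every triangle, every $s\ge0$ and every unit vector $v$ with $\kappa=\min(-v\cdot n_b,-v\cdot n_c)\ge0$,}
\begin{equation}\label{pull}
W(x_a+sv,x_b,x_c)\ge W(x_a,x_b,x_c)+\kappa s .
\end{equation}
For the proof put $x_a=0$. Let $\Psi$ be the nearest-point projection onto the planar wedge spanned by $n_b$ and $n_c$. It is 1-Lipschitz and fixes $x_b$ and $x_c$. It vanishes on the cone $\{x\cdot n_b\le0,\ x\cdot n_c\le0\}$, which contains the ball of radius $\kappa s$ around $sv$. If $\phi$ is optimal for the original triangle, then
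\[
\phi(\Psi(x))+w_a\,(\kappa s-|x-sv|)_+
\]
is admissible, since the first term is constant on the support of the second. Inserting it in Eq.~\eqref{W} gives Eq.~\eqref{pull}.

In particular $F_a\cdot v\le0$ for all these $v$, so $F_a$ lies in the wedge. Choosing $v$ along the outer bisector, we find that \emph{the force points into the triangle, with}
\begin{equation}\label{size}
\sigma\cos(\alpha_a/2)\le|F_a|\le\sigma .
\end{equation}
The work needed to pull the quark outward by $sv$ is at least $\sigma\kappa s-C$, for baryons of any size.

Next we relate $F_a$ to the trace. For each $L$ take any bag which has energy at most $V(LX)+C$ and lies in a ball of radius $CL$ around the origin. Section 4 provides such bags. From here on the constants may depend on $X$ and $\xi$. Eqs.~\eqref{main} and \eqref{square} give $\int_\Omega(|E|-E_0)^2\le C$, and the volume of $\Omega$ is $O(L)$. Since $\Theta=2E_0^2$ in the bag, the Cauchy--Schwarz inequality yields
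\begin{equation}\label{trace}
\int\big|\Theta-2E_0|E|\big|\le C\sqrt L,\qquad\int\big|\epsilon-E_0|E|\big|\le C .
\end{equation}

Let $\xi$ obey Eq.~\eqref{killing} and put $\Phi(x)=x+tL\,\xi(x/L)$ with $|t|\le1$. In the bag,
\[
|E\,D\Phi^T|\le|E|\big(1+t\,\omega(x/L)+Ct^2\big).
\]
We insert this in Eq.~\eqref{transport} and use $E_0\int|E|\le\sigma LW(X)+C$ together with Eq.~\eqref{trace}. The result is
\[
\sigma\big[W(X+t\xi(X))-W(X)\big]\le\frac t{2L}\int\omega(x/L)\,\Theta\,d^3x+Ct^2+\frac C{\sqrt L}.
\]
Let $L\to\infty$, and then let $t\to0$ from both sides. We obtain
\begin{equation}\label{limitrule}
\sum_a\xi(x_a)\cdot F_a=-\lim_{L\to\infty}\frac1{2L}\int\omega(x/L)\,\Theta\,d^3x .
\end{equation}
This is Eq.~\eqref{sumrule}, because $\epsilon\simeq\Theta/2$ by Eq.~\eqref{trace}.

Finally choose $\xi=P_a$ and $\xi=iP_a$ from Eq.~\eqref{P}. Write $F_a$ as a complex number, and let $Z_a=Lz_a$ be the actual quark positions. Then \emph{at every $X$ where $W$ is differentiable}
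\begin{equation}\label{force}
\overline{F_a}=-\lim_{L\to\infty}\frac12\int\frac{2z-Z_b-Z_c}{(Z_a-Z_b)(Z_a-Z_c)}\;\Theta\,d^3x .
\end{equation}
Only $\int\Theta$ and $\int z\,\Theta$ occur. They are the integrated divergences of the dilatation current and of two of the conformal currents.

\section{Critical Angle}

We turn to the proof of Eq.~\eqref{angle}. Convex problems of the type \eqref{W} are known to undercut shortest networks in other settings \cite{CCP,BO}. For the bag we can say exactly when this happens.

Let $p$ be the point which realizes $Y$. Two of the legs from $p$ to the quarks, say legs 1 and 2, have positive length and enclose the angle $\beta=\max(2\pi/3,\alpha_{\max})$. If $\alpha_{\max}\ge2\pi/3$, then $p=x_3$. Let $\phi$ be optimal and normalized by $\phi(p)=0$. From $|\phi(x)|\le|x-p|$ we get $W\le Y$. If $W=Y$, then $\phi(x_a)=|x_a-p|\,w_a$, and the Lipschitz bound forces $\phi=r\,w_a$ along each leg. Here $(r,\vartheta)$ are polar coordinates around $p$ in the plane of the quarks.

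Suppose that $W=Y$. We average $\phi$ over dilatations. Its restriction to the plane still has $|\nabla\phi|\le1$, as one sees by smoothing. For $u(s,\vartheta)=e^{-s}\phi(e^s,\vartheta)$ this reads
\[
|u+\partial_su|^2+|\partial_\vartheta u|^2\le1,\qquad|u|\le1 .
\]
Let $\gamma_n(\vartheta)$ be the mean of $u$ over $s_0-n\le s\le s_0$, where $e^{s_0}$ is shorter than both legs. The mean of $\partial_su$ has norm at most $2/n$. By Jensen's inequality and compactness, a subsequence of the $\gamma_n$ converges to a curve with
\begin{equation}\label{curve}
|\gamma|^2+|\gamma'|^2\le1,\qquad\gamma(0)=w_1,\qquad\gamma(\beta)=w_2 .
\end{equation}

\emph{Such a curve requires $\beta\ge\alpha_*$.} This is the problem of the fastest tunnel through a homogeneous Earth, whose solutions are hypocycloids \cite{Venezian}. We give a direct proof. Identify the color plane with $\mathbb C$ and write $\gamma=e^{i\psi}\cos t$ with $0\le t\le\pi/2$. Where $0<t<\pi/2$, Eq.~\eqref{curve} becomes
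\[
t'^2+\psi'^2\cot^2t\le1 .
\]
Where $t=0$, both $t'$ and $\psi'$ vanish almost everywhere. The function $t$ is zero at both ends and has a maximum $t_m>0$. If $t_m=\pi/2$, then $\beta\ge\pi$. Otherwise put $c=\cot t_m$. The Cauchy--Schwarz inequality gives
\[
|t'|\sqrt{1-c^2\tan^2t}+c\,|\psi'|\le1 .
\]
The angle $\psi$ changes by at least $2\pi/3$, so integration yields
\begin{equation}
\beta\ \ge\ 2\int_0^{t_m}\sqrt{1-c^2\tan^2t}\;dt+\frac{2\pi}3c
=\pi\Big(\sqrt{1+c^2}-\frac c3\Big)\ \ge\ \frac{2\sqrt2}3\,\pi .
\end{equation}
The integral equals $\frac\pi2(\sqrt{1+c^2}-c)$, by the substitution $c\tan t=\sin\varphi$. Since $\alpha_*>2\pi/3$, we conclude that $W=Y$ implies $\alpha_{\max}\ge\alpha_*$.

For the converse we use the arc of a deltoid,
\begin{equation}\label{deltoid}
\gamma_0(\vartheta)=\tfrac13\big(2e^{i\tau}-e^{-2i\tau}\big),\qquad\tau=\vartheta/\sqrt2,\qquad|\vartheta|\le\alpha_*/2 .
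\end{equation}
It satisfies $|\gamma_0'|^2=\frac49(1+\cos3\tau)=1-|\gamma_0|^2$ and joins the unit vectors $e^{\pm i\pi/3}$. If $\alpha_{\max}\ge\alpha_*$, both sectors between the two legs have an angle of at least $\alpha_*$. In each sector let $\gamma$ pass from one color to the other along a congruent copy of $\gamma_0$, and then stay constant. The map $\phi=r\gamma(\vartheta)$, taken independent of $x_\perp$, has $|\nabla\phi|^2=|\gamma|^2+|\gamma'|^2\le1$. It gives $W\ge r_{13}+r_{23}=Y$.

It remains to show that $W>\Delta$. Define $s_a>0$ by $s_a+s_b=r_{ab}$, so that $\sum_as_a=\Delta$. The closed balls of radii $s_a$ around the quarks touch in pairs and have no common point. Choose $0<\delta<\min_as_a$ so that the balls of radii $s_a+\delta$ still have none. Put
\[
\phi=\sum_aw_a\int_{|x-x_a|}^\infty g_a(r)\,dr,\qquad
g_a(r)=\begin{cases}1,&r<s_a-\delta,\\ 1/\sqrt3,&|r-s_a|\le\delta,\\ 0,&r>s_a+\delta.\end{cases}
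\]
Where one $g_a$ equals one, the others vanish. Elsewhere at most two are nonzero, and $|\nabla\phi|^2\le\frac13(2+2|w_a\cdot w_b|)=1$. Hence
\begin{equation}
W\ge\Delta+(2\sqrt3-3)\,\delta>\Delta ,
\end{equation}
and Eq.~\eqref{angle} is proved.

\section{Evaluation for the Equilateral Triangle}

Identify the plane of the quarks with the color plane and put $x_a=Rw_a$. Then $Y=3R$ and $\Delta=\frac32\sqrt3R\approx2.598R$.

For an upper bound on $W$, divide the triangle into four by joining the midpoints of its sides. In each corner triangle, send the color $w_a$ from $x_a$ along straight lines to uniformly distributed points of the opposite side. This side has length $\sqrt3R/2$ and distance $3R/4$ from $x_a$. The mass of this flux is the mean length of the lines, $\frac{\sqrt3}4(1+\frac34\ln3)R$.

In the central triangle take the constant matrix $-2(\sqrt3R)^{-1}\mathbf 1$. It receives exactly the flux $w_a$, uniformly, through the side facing quark $a$. Its area is $3\sqrt3R^2/16$, so its mass is $3\sqrt2R/8$. The whole flux has the divergence required in Eq.~\eqref{e}, and Eq.~\eqref{transport} gives
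\begin{equation}
W\le\Big[\frac{3\sqrt3}4\Big(1+\frac34\ln3\Big)+\frac{3\sqrt2}8\Big]R=2.8997\ldots R .
\end{equation}

For a lower bound, restrict Eq.~\eqref{deltoid} to $|\vartheta|\le\pi/3$. With $\tau_0=\pi/(3\sqrt2)$ the end points are $\mu\pm i\nu$, where
\[
\mu=\tfrac13(2\cos\tau_0-\cos2\tau_0)\approx0.462,\qquad
\nu=\tfrac13(2\sin\tau_0+\sin2\tau_0)\approx0.782 .
\]
Multiply the real part of the curve by $\nu/(\sqrt3\mu)<1$. This preserves $|\gamma|^2+|\gamma'|^2\le1$ and moves the end points to $(2\nu/\sqrt3)\,e^{\pm i\pi/3}$. Three rotated copies now form a closed curve. The corresponding map $\phi=r\gamma(\vartheta)$ is admissible and has $\phi(x_a)=(2\nu/\sqrt3)Rw_a$. Therefore
\begin{equation}
W\ge\frac2{\sqrt3}\,(2\sin\tau_0+\sin2\tau_0)\,R=2.708\ldots R .
\end{equation}
At large $R$ the bag energy lies between 3.3 and 10 percent below the Y-law, and more than 4 percent above the $\Delta$-law.

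\section{Summary and Outlook}

In the four-dimensional bag model the trace $\Theta=4B$, together with the Gauss law, confines color. The bound \eqref{conf} holds for every shape and every motion of finite energy, and for static quarks it is sharp up to a constant. The broken dilatation and conformal currents determine the force on each quark of a large baryon through Eq.~\eqref{force}. The force points inward, as expected in Ref.~\cite{RM}, and this sign is now a consequence of the model. It does not grow quadratically with the distance as the forces of Ref.~\cite{RM} do, but obeys Eq.~\eqref{size}.

The ground state energy of a large baryon is in general not that of a system of three tubes. The two color fields can share a flat sheet, which saves energy unless the quarks are within about $10^\circ$ of lying on a line. Lattice simulations support the Y-law at large distances \cite{Takahashi,Koma}. A constant volume energy with Abelian color fields therefore cannot account for the lattice potential by itself. The sheets become thinner as the baryon grows, so we expect a surface tension to suppress them at large distances, but we have not proved this.

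All results concern the classical model of Section 2 and not QCD itself. The bound \eqref{conf} applies to any motion that exists; the existence of time-dependent bags is not addressed. A closed expression for $W$ below the critical angle remains to be found.

\end{document}
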